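\documentclass[11pt]{amsart}
\usepackage[a4paper,text={14.5cm,24cm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}

\title{Area preserving plane Cremona maps over an arbitrary field}
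\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field, Abboud, Blanc and Lamy presented the group of plane birational maps preserving $dx\wedge dy$ up to a constant as the amalgam of its affine and Jonqui\`eres subgroups, modulo one relation. We treat an arbitrary field. We find all relations between the two subgroups: there are two new explicit families, attached to quadratic and cubic extensions. The two subgroups generate only when the field is algebraically closed. The whole group is always an amalgamated product of two stabilisers of curves, with no extra relation, and we give a presentation of it in terms of Sarkisov links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Calabi--Yau pair} $(X,D)$ consists of a projective variety $X$ and the polar divisor $D$ of a rational volume form without zeros. The birational self-maps that multiply this form by a constant make up a group $\Bir(X,D)$. Over an algebraically closed field, every pair $(\PP^2,D)$ is birational to one where $D$ is a smooth cubic, a triangle, or a triple line \cite{DL}, \cite[Proposition~2.9]{ABL}. Generators were found by Pan \cite{Pan} in the first case and by Blanc \cite{Bla} in the second.

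This paper is about the third case. Let $\kk$ be a field, let $L$ be the line at infinity of the affine plane, and put $\omega=dx\wedge dy$. We write $G=\Bir_\kk(\PP^2,3L)$ for the group of birational maps $g$ defined over $\kk$ with $g^*\omega\in\kk^*\omega$. It contains the affine group $A$, and the subgroup $B$ of those elements that preserve the pencil $y=$ constant. We call an element \emph{tame} if it lies in $T=\langle A,B\rangle$. Put $\tau=(y,x)\in A$, and consider the word
\[
\rho=\Bigl(\bigl(-xy^2+y,\tfrac1y\bigr)\circ\tau\circ\bigl(-x+\tfrac1y,y\bigr)\circ\tau\Bigr)^2\ \in\ A*_{A\cap B}B.
\]
Abboud, Blanc and Lamy \cite[Theorem~A]{ABL} proved that, for $\kk$ algebraically closed, the natural morphism
\[
\Theta\colon A*_{A\cap B}B\longrightarrow G
\]
is surjective, and that its kernel is the normal closure of $\rho$. This is a birational counterpart of the Jung--van der Kulk theorem. The latter holds over every field \cite{vdK}, so one wants to know what happens to $\Theta$ over fields such as $\mathbf Q$, $\mathbf R$ or $\mathbf F_q$.

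The answer involves new relations. For $F\in\kk(y)$ and $\alpha\in\kk$ put
\[
\xi_F=(x+F(y),y)\in B,\qquad \zeta_\alpha=\tau\,\xi_{\alpha/y}\,\tau,
\]
so that $\zeta_\alpha$ represents the map $(x,y+\alpha/x)$. Let $P\in\kk[y]$ be monic and irreducible of degree $e\in\{2,3\}$, possibly inseparable. Let $Q\in\kk[y]$ have degree $<e$, and let $\alpha\in\kk$. Starting from $Q_0=Q$ and $\alpha_0=\alpha$, define
\begin{equation}\label{eq:rec}
\alpha_{i+1}=-\alpha_i-q_i,\qquad Q_{i+1}=-Q_i-\alpha_{i+1}P',
\end{equation}
where $q_i$ is the coefficient of $y^{e-1}$ in $Q_i$. We say that $(P,Q,\alpha)$ is \emph{admissible} if no $\alpha_i$ and no $Q_i$ vanishes; this amounts to $2e$ conditions, listed in \eqref{eq:adm}. For such a triple we set
\[
\rho(P,Q,\alpha)=(\zeta_{\alpha_{2e}}\,\xi_{Q_{2e-1}/P})\cdots(\zeta_{\alpha_2}\,\xi_{Q_1/P})(\zeta_{\alpha_1}\,\xi_{Q_0/P})\ \in\ A*_{A\cap B}B.
\]

\begin{theoremA}\label{t:A}
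Let $\kk$ be any field.
\begin{enumerate}
\item The kernel of $\Theta$ is the normal closure of $\rho$ and of the words $\rho(P,Q,\alpha)$, where $(P,Q,\alpha)$ runs over the admissible triples.
\item This kernel is the normal closure of $\rho$ alone if and only if $\kk=\mathbf F_2$ or $\kk$ has no extension of degree $2$ or $3$.
\item The morphism $\Theta$ is surjective if and only if $\kk$ is algebraically closed. More precisely, for $R\in\kk(t)^*$ the map
\[
w_R=\bigl(x/R(xy),\ yR(xy)\bigr)\in G
\]
is tame if and only if all zeros and poles of $R$ are $\kk$-rational.
\end{enumerate}
\end{theoremA}

For an algebraically closed field this is the theorem of \cite{ABL}, of which we obtain a new proof. Over $\mathbf R$ the relation $\rho$ is not enough, and the map $w_{1+t^2}$ is not tame.

We turn to the whole group. Let $E$ be the exceptional curve of the point $p_0=[1:0:0]$, or equivalently the curve $x=\infty$ in $\PP^1\times\PP^1$. Let $G_L\supset A$ and $G_E\supset B$ be the subgroups of $G$ that map $L$, respectively $E$, birationally onto itself.

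\begin{theoremA}\label{t:B}
Over any field, $G$ is the nontrivial amalgamated product
\[
G=G_L*_{G_L\cap G_E}G_E .
\]
Moreover $G=T\cdot(G_L\cap G_E)$.
\end{theoremA}

This appears to be new also over $\mathbf C$, where the full Cremona group is not a nontrivial amalgam (see Cornulier's appendix to \cite{CL}). On the group of polynomial automorphisms it induces the Jung--van der Kulk decomposition.

Corti and Kaloghiros \cite{CK} factorised volume preserving maps into Sarkisov links, for complex pairs that are log canonical. This excludes $(\PP^2,3L)$. For rational surfaces we remove both restrictions and also obtain the relations.

\begin{theoremA}\label{t:C}
Let $\kk$ be any field and let $D\subset\PP^2$ be any cubic, reduced or not. Every element of $\Bir_\kk(\PP^2,D)$ is a composition of isomorphisms and volume preserving Sarkisov links. All relations between these follow from the trivial ones and from the volume preserving elementary relations.
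\end{theoremA}

The resulting presentation of the group is Theorem~\ref{t:pres}. It is less explicit than Theorem~\ref{t:A}: its generators are indexed by links, and we do not reduce them to a list of formulas. Unless $\kk$ is algebraically closed or real closed, any generating set of $G$ contains non-tame maps of arbitrarily large degree (Corollary~\ref{c:unbounded}).

Section~\ref{s:gen} describes the ruled models of the pencil $y=$ constant, and a convex function on them. In Section~\ref{s:graph} we let $G$ act on a graph of pencils, prove generation over an algebraically closed field, and construct the new relations. Section~\ref{s:peak} proves Theorem~\ref{t:A}. The strategy of removing peaks is that of \cite[\S5]{ABL}; we apply it to pencils instead of homaloidal systems, and convexity then leaves only five cases. Section~\ref{s:amalgam} proves Theorem~\ref{t:B} by means of an invariant metric on the tree of poles of $\omega$. Section~\ref{s:sarkisov} proves Theorem~\ref{t:C}.

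\section{Generalities}\label{s:gen}

Unless stated otherwise $\kk$ is arbitrary. Degrees and intersection numbers are taken over $\kk$.

\subsection{Models and classes}
A \emph{model} is a regular projective surface with function field $\kk(x,y)$. Two models are dominated by a third, and a birational morphism between models is a sequence of blowups of closed points. For the blowup $\eta\colon Y\to X$ of $p$, with exceptional curve $E_p$, we have $K_Y=\eta^*K_X+E_p$. See \cite[\S2]{BFSZ} for these facts over imperfect fields.

We identify a divisor class on a model with its pullbacks to higher models. Intersection numbers, nef classes and effective classes keep their meaning, and birational maps act on classes by pullback. We write $\ee_p$ for the class of the total transform of $E_p$. A nonconstant $\phi\in\kk(x,y)$ defines a nef class $[\phi]$, the class of $\phi^*(\infty)$ on a model where $\phi$ is a morphism. If $\phi$ is a component of a birational map, then $[\phi]$ determines $\phi$ up to a M\"obius transformation.

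An ideal sheaf $I$ of finite colength on a model becomes principal on a higher model, and so defines an effective class $[I]$. If $\phi$ is given by a pencil of curves of class $M$ with base ideal $I$, then $[\phi]=M-[I]$. If the equation of a curve of class $M$ lies in $I$, then $M-[I]$ is effective.

\subsection{Volume preserving maps}
A model is \emph{polar} if $\omega$ vanishes along none of its curves. A model dominated by a polar model is polar. If the polar divisor has multiplicity $m$ at $p$, then $\omega$ has a pole of order $m-1$ along $E_p$. The next lemma is \cite[Proposition~2.6]{ABL}, which comes from \cite{Bla}. It holds for any nonzero rational $2$-form and any field.

\begin{lemma}\label{l:polar}
The minimal resolution of a birational map between polar models is polar.
\end{lemma}

\begin{proof}
Let $Z\to X$ be the minimal resolution of $X\dashrightarrow X'$. If $Z$ is not polar, one of the blowups is centred at a point outside the poles. Then $\omega$ vanishes along every curve of $Z$ over this point. By minimality, the last of these curves to be created is not contracted by $Z\to X'$. So $X'$ is not polar.
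\end{proof}

An element $b\in B$ has the form $(\phi,M(y))$, where $M\in\PGL_2(\kk)$ and $\phi$ is a M\"obius function of $x$ over $\kk(y)$. The condition $M'\,\partial\phi/\partial x=\lambda\in\kk^*$ gives, as in \cite[Lemma~4.1]{ABL},
\begin{equation}\label{eq:B}
b=\Bigl(\frac{\lambda x}{M'(y)}+F(y),\,M(y)\Bigr),\qquad b^*(x\,dy)=\lambda x\,dy+F\,dM,
\end{equation}
with $F\in\kk(y)$ arbitrary.

\subsection{Links}
Let $\Omega$ be the space of rational $1$-forms on the line $\PP^1$ with coordinate $y$. For a closed point $u\in\PP^1$ and $n\in\Z$, let $\Omega_u(n)\subset\Omega$ consist of the forms with a pole of order at most $n$ at $u$. A coset of $\Omega_u(n)$ is a \emph{ball of level $n$} at $u$. Joining each ball of level $n$ to the ball of level $n+1$ that contains it, we get the Bruhat--Tits tree at $u$. Along a geodesic the level first rises and then falls; either phase may be empty.

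A \emph{ruled model} is a model $X$ on which $y$ is a $\PP^1$-bundle. It is a Hirzebruch surface $\F_n$, with fibre class $f=[y]$, and $E=\{x=\infty\}$ is a section. Over the local ring $\mathcal O_u$, choose a fibre coordinate $z$ with $E=\{z=\infty\}$. Then $x\,dy=\theta+z\gamma$ for some $\theta,\gamma\in\Omega$, and the ball
\[
X(u)=\theta+\mathcal O_u\gamma
\]
does not depend on $z$. In this way ruled models correspond bijectively to families of balls with $X(u)=\Omega_u(0)$ for almost all $u$. This restricted product of trees is the Jonqui\`eres complex of \cite{LPU}. By \eqref{eq:B}, the group $B$ acts on it through M\"obius transformations of the base, scalings, and translations by elements of $\Omega$.

Replacing $X(u)$ by an adjacent ball is a \emph{link} over $u$: one blows up a point $p$ of the fibre with $\kk(p)=\kk(u)$, and contracts the strict transform of the fibre. Put $\Delta_X=\sum n_uu$, where $n_u$ is the level of $X(u)$. From $\omega=dz\wedge\gamma$ and $K_X^2=8$ we get
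\begin{equation}\label{eq:div}
-\dv(\omega)=2E+y^*\Delta_X,\qquad E^2=2-\deg\Delta_X .
\end{equation}

Given a nef class $\Lambda$, we set
\[
\mu=\tfrac12\,\Lambda\cdot f,\qquad \beta(X)=\Lambda\cdot\bigl(-\tfrac12K_X-2f\bigr).
\]
If $X\simeq\F_0$, and $f_X$ denotes the class of its second ruling, then
\begin{equation}\label{eq:beta}
\beta(X)=\Lambda\cdot f_X-\Lambda\cdot f .
\end{equation}

\begin{lemma}\label{l:beta}
Let $X,X'$ be ruled models.
\begin{enumerate}
\item If $X\dashrightarrow X'$ is a link over $u$ centred at $p$, then $\beta(X')-\beta(X)=\mu\deg u-\Lambda\cdot\ee_p$. This number depends only on the balls $X(u)$ and $X'(u)$.
\item If $Y,Y'$ are obtained from $X,X'$ by exchanging their balls at one point, then $\beta(Y)+\beta(Y')=\beta(X)+\beta(X')$.
\item When one ball moves along a geodesic and the others are fixed, $\beta$ is convex.
\item If $\beta(X)<0$, then $X\simeq\F_0$ or $\F_1$, and $\deg\Delta_X\le3$.
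\end{enumerate}
\end{lemma}

\begin{proof}
Let $p'$ be the centre of the inverse link. Then $K_X+\ee_p=K_{X'}+\ee_{p'}$ and $\ee_p+\ee_{p'}=(\deg u)f$. As $\ee_p$ is determined locally over $u$, this gives (1), and (2) follows.

Along a geodesic, the next link is centred at a point $p_1\ne p'$. So $p_1$ lies on $E_p$, and $\ee_p-\ee_{p_1}$ is effective. The increments in (1) are therefore nondecreasing, which is (3).

On $\F_n$, with a section $\Sigma$ of square $-n$, we have $-\frac12K_X-2f=\Sigma+(\frac n2-1)f$. So $\beta(X)<0$ forces $n\le1$. Then $E^2\ge-1$, and \eqref{eq:div} gives (4).
\end{proof}

\section{The graph of pencils}\label{s:graph}

\subsection{Vertices and edges}
Consider the involution $\sigma=(-x,y-\frac1x)\in\tau B\tau$. Let $\Gr$ be the graph whose vertices are the classes $[y\circ g]$ with $g\in G$, and whose edges are the $G$-translates of
\[
\{[y],[x]\}\quad\text{and}\quad\{[y],[y-\tfrac1x]\}.
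\]
The group $G$ acts on the right, and the stabiliser of $f$ is $B$. The two edges above are reversed by $\tau$ and $\sigma$, so the neighbours of $f$ form the $B$-orbits of $[x]$ and $[y-\frac1x]$. By the Bruhat decomposition
\begin{equation}\label{eq:bruhat}
A=(A\cap B)\cup(A\cap B)\,\tau\,(A\cap B),
\end{equation}
we have $T=\langle B,\tau\rangle$. Hence $g$ is tame if and only if $[y\circ g]$ lies in the connected component $\Gr_0$ of $f$.

A ruled model is \emph{even} if all its levels are even and nonnegative. It is a \emph{quadric model} if moreover it is isomorphic to $\F_0$. Let $S$ be the model $\PP^1\times\PP^1$ with coordinates $(x,y)$, and for $\alpha\in\kk^*$ let $S_\alpha$ be the one with coordinates $(y-\frac\alpha x,y)$. Their balls at finite points are the $\Omega_u(0)$, and
\[
S(\infty)=\Omega_\infty(2),\qquad S_\alpha(\infty)=\alpha\tfrac{dy}{y}+\Omega_\infty(0).
\]
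So these are quadric models.

\begin{lemma}\label{l:quadric}
\begin{enumerate}
\item For a quadric model $X$, either $\Delta_X=2u$ with $u$ rational, or $\Delta_X=0$. If $\Delta_X=2\infty$, some $\xi_F$ sends $X$ to $S$. If $\Delta_X=0$, some $\xi_F$ sends $X$ to some $S_\alpha$.
\item The neighbours of $f$ are exactly the classes $f_X$, where $X$ is a quadric model.
\item An even model with $\beta<0$ is a quadric model.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\F_0$ we have $E^2\ge0$, so $\deg\Delta_X\le2$. By partial fractions, some form lies in $X(u)$ for all finite $u$. After a translation all these balls are $\Omega_u(0)$. If $\Delta_X$ is $2\infty$ or $0$, a further translation by an element of $\kk[y]\,dy$ turns $X(\infty)$ into $\Omega_\infty(2)$ or into $\alpha\frac{dy}y+\Omega_\infty(0)$. In the second case $\alpha\neq0$, since otherwise $x=0$ would be a section disjoint from $E$, of square $-2$. This proves (1). So the quadric models form the $B$-orbits of $S$ and $S_1$, which gives (2). On an even model the section $E$ has even square, so the model is not $\F_1$, and (3) follows from Lemma~\ref{l:beta}(4).
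\end{proof}

\subsection{Generation over an algebraically closed field}
The following argument is modelled on the algorithm of Katz \cite{Kat} and Arinkin \cite{Ari} for rigid connections. The maps $\sigma$ and $\tau$ play the roles of middle convolution and of the Fourier transform.

\begin{proposition}[{\cite[Theorem~3.2]{ABL}}]\label{p:gen}
If $\kk$ is algebraically closed, then $G=T$.
\end{proposition}

\begin{proof}
Let $\Lambda\neq f$ be a vertex, so that $\mu>0$. It suffices to find an even model with $\beta<0$. Indeed, $f$ then has a neighbour $f'$ with $\Lambda\cdot f'<\Lambda\cdot f$, by Lemma~\ref{l:quadric} and \eqref{eq:beta}. Since $G$ is transitive on vertices, induction on the intersection number shows that $\Gr$ is connected.

The pencil $\Lambda$ is base point free on some polar model. By Lemma~\ref{l:polar}, a link from a polar ruled model, centred at a base point of $\Lambda$, leads to a polar model. If the point has multiplicity $>\mu$, the link lowers $\beta$ by at least $\frac12$. On polar models $-K_X$ is effective, so $\beta\ge-4\mu$. Hence there is a polar ruled model $X$ on which
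\[
\Lambda=-\mu K_X+\beta f-\sum m_p\ee_p,\qquad 0<m_p\le\mu,
\]
where $\beta=\beta(X)$ and the sum includes infinitely near points. The equalities $\Lambda^2=0$ and $K\cdot\Lambda=-2$ read $\sum m_p^2=8\mu^2+4\mu\beta$ and $\sum m_p=8\mu+2\beta-2$. Therefore
\[
\sum m_p(\mu-m_p)=2\mu(-\beta-1).
\]

Let $u$ be a point of odd level. The only pole of $\omega$ that is horizontal for $\Lambda$ is a translate of $E$, of order $2$. So the fibre over $u$ is contracted by the pencil $\Lambda$. This means that the multiplicities of the base points on this fibre and its strict transforms add up to $2\mu$. Let $m_u$ be the largest of them; it is attained at a proper point $p_u$. These base points contribute at least $2\mu(\mu-m_u)$ to the sum above, all of whose terms are nonnegative. Thus $\sum_u(\mu-m_u)\le-\beta-1$. The links centred at all the $p_u$ lead to an even model $Y$ with $\beta(Y)\le-1$.
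\end{proof}

\subsection{Relations attached to points of degree 2 and 3}
Let $(P,Q,\alpha)$ be a triple as in the introduction, and put $q=q_0$. The recursion \eqref{eq:rec} gives $\alpha_1=-\alpha-q$ and $Q_1=-Q+(\alpha+q)P'$, and then
\[
\begin{array}{lll}
e=2:&(\alpha_2,Q_2)=(-\alpha,\ Q-qP'),\\[2pt]
e=3:&(\alpha_2,Q_2)=(-2\alpha-q,\ Q+\alpha P'),&(\alpha_3,Q_3)=(-\alpha,-Q).
\end{array}
\]
In both cases, $e$ steps act on $\alpha$ and on $Q$ separately by linear involutions. So the sequence has period $2e$, and the triple is admissible if and only if
\begin{equation}\label{eq:adm}
\alpha,\quad Q,\quad \alpha+q,\quad Q-(\alpha+q)P',\qquad\text{and for $e=3$ also}\quad 2\alpha+q,\quad Q+\alpha P',
\end{equation}
are nonzero. Define $x_0=x$, $y_0=y$, $y_{-1}=y-\alpha/x$, and
\[
x_{i+1}=x_i+\frac{Q_i(y_i)}{P(y_i)},\qquad y_{i+1}=y_i+\frac{\alpha_{i+1}}{x_{i+1}}\qquad(i\ge0).
\]
For the reducible polynomial $P=y^e$, these formulas give the successors of simple maps in \cite[\S4.4]{ABL}. There the resulting relations are deduced from $\rho$ by sending the root of $P$ to infinity.

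\begin{proposition}\label{p:polygon}
Assume that $\alpha_0,Q_0,\alpha_1$ are nonzero. Put $v=[y_1]-f$ and $w=[y_{-1}]-f$.
\begin{enumerate}
\item Suppose that some nef class $\Lambda$ satisfies $\Lambda\cdot v\le0$, $\Lambda\cdot w\le0$ and $\Lambda\cdot(v+w)<0$. Then the triple is admissible.
\item If the triple is admissible, then $(x_{2e},y_{2e})=(x,y)$. So $\rho(P,Q,\alpha)\in\ker\Theta$, and $[y_0],\dots,[y_{2e}]$ is a closed path in $\Gr$, with $y_{2e-1}=y_{-1}$. For $2\le i\le2e-2$, the class $[y_i]-f$ is a combination of $v$ and $w$ with positive coefficients.
\end{enumerate}
\end{proposition}

\begin{proof}
Define classes by $d_{-1}=[y_0]-[y_{-1}]$, $c_0=[x_1]-[x_0]$, and
\[
d_i=c_i-d_{i-1},\qquad c_{i+1}=e\,d_i-c_i\qquad(i\ge0).
\]
Order the parameters as $\alpha_0,Q_0,\alpha_1,Q_1,\dots$. We prove the following by induction.
\begin{itemize}
\item[(a)] Suppose that all parameters before $\alpha_{i+1}$ are nonzero. Then $d_i=[y_{i+1}]-[y_i]$ if $\alpha_{i+1}\ne0$, and $d_i$ is effective if $\alpha_{i+1}=0$.
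\item[(b)] Suppose that all parameters before $Q_{i+1}$ are nonzero. Then $c_{i+1}=[x_{i+2}]-[x_{i+1}]$ if $Q_{i+1}\ne0$, and $c_{i+1}$ is effective if $Q_{i+1}=0$.
\end{itemize}

For (a), work on $\PP^1\times\PP^1$ with coordinates $(x_i,y_i)$, and put $s=1/y_i$. The pencil $y_{i-1}=(x_i-\alpha_is)/(sx_i)$ has base ideal $I=(x_i-\alpha_is,\,s^2)$, supported at $x_i=s=0$. So $[y_{i-1}]=[x_i]+[y_i]-[I]$, whence $d_i=[x_{i+1}]-[I]$. The passage to the coordinates $(x_{i+1},y_i)$ is a local isomorphism at this point, and $x_{i+1}\equiv x_i+q_is$ modulo $s^2$. Hence
\[
I=(x_{i+1}+\alpha_{i+1}s,\ s^2).
\]
If $\alpha_{i+1}\neq0$, this is the base ideal of $y_{i+1}$, so $[y_{i+1}]=[x_{i+1}]+[y_i]-[I]$. Otherwise $x_{i+1}\in I$, and $d_i$ is effective.

For (b), use the coordinates $(x_{i+1},y_i)$, and put $r=1/x_{i+1}$. Since $Q_i$ is prime to $P$, the pencil $x_i$ has base ideal $J=(P(y_i)-rQ_i(y_i),\,r^2)$, supported at $r=P(y_i)=0$. So $[x_i]=[x_{i+1}]+e[y_i]-[J]$, whence $c_{i+1}=e[y_{i+1}]-[J]$. The substitution $y_{i+1}=y_i+\alpha_{i+1}r$ is a local isomorphism at this point, and it gives
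\[
J=\bigl(P(y_{i+1})+rQ_{i+1}(y_{i+1}),\ r^2\bigr).
\]
If $Q_{i+1}\ne0$, this is the base ideal of $x_{i+2}$, so $[x_{i+2}]=[x_{i+1}]+e[y_{i+1}]-[J]$. Otherwise $P(y_{i+1})\in J$, and $c_{i+1}$ is effective.

In particular $d_{-1}=-w$ and $d_0=v$. The sequence $c_0,d_0,c_1,d_1,\dots$ therefore begins with
\[
\begin{array}{ll}
e=2:& v-w,\quad v,\quad v+w,\quad w,\\[2pt]
e=3:& v-w,\quad v,\quad 2v+w,\quad v+w,\quad v+2w,\quad w,
\end{array}
\]
and it continues by $c_{i+e}=-c_i$, $d_{i+e}=-d_i$.

Under the hypothesis of (1), the classes $v+w$, $2v+w$ and $v+2w$ are not effective. So $Q_1\neq0$, and for $e=3$ we get in turn $\alpha_2\ne0$ and $Q_2\neq0$. These are the missing conditions in \eqref{eq:adm}.

Now let the triple be admissible. Summing the $d_i$, we find that $[y_2]-f=v+w$ for $e=2$. For $e=3$ the classes $[y_i]-f$ with $i=2,3,4$ are $2v+w$, $2v+2w$, $v+2w$. We also find $[x_{2e}]=[x]$ and $[y_{2e}]=[y]$. So $x_{2e}$ is a M\"obius function of $x$, and $y_{2e}$ is one of $y$. On $S$, every $x_i$ restricts to $x$ along the curve $y=\infty$, and every $y_i$ restricts to $y$ along the curve $x=\infty$. Thus $(x_{2e},y_{2e})=(x,y)$. Finally, the birational map $(x_{i+1},y_i)\in G$ pulls the edge $\{[y],[y+\alpha_{i+1}/x]\}$ back to $\{[y_i],[y_{i+1}]\}$.
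\end{proof}

\section{Lowering peaks}\label{s:peak}

\subsection{Peak configurations}
Each of the sets
\[
\Kl_1=\{[ax+by]\mid(a,b)\in\kk^2\smallsetminus\{0\}\},\qquad \Kl_2=\{[x]\}\cup\{[y+\tfrac\alpha x]\mid\alpha\in\kk\}
\]
consists of pairwise adjacent vertices. Indeed, $A$ is $2$-transitive on $\Kl_1$, while the $\zeta_\alpha$ fix $[x]$ and permute the rest of $\Kl_2$ transitively. We turn $\Gr$ into a $2$-complex by attaching a disc to every $G$-translate of a triangle in $\Kl_1$ or $\Kl_2$, and of a closed path from Proposition~\ref{p:polygon}(2).

\begin{definition}
Let $\Lambda$ be a nef class. The \emph{height} of a vertex is its intersection number with $\Lambda$. A path $(f',f_0,f'')$ is a \emph{peak} if the heights of $f'$ and $f''$ are at most that of $f_0$, and one of them is strictly smaller.
\end{definition}

\begin{proposition}\label{p:peak}
Every peak $(f',f_0,f'')$ is homotopic, with fixed ends, to a path whose interior vertices are strictly lower than $f_0$.
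\end{proposition}

\begin{proof}
We may assume $f_0=f$. Write $f'=f_{X'}$ and $f''=f_{X''}$ with $X',X''$ quadric models. By \eqref{eq:beta},
\[
\beta(X')\le0,\qquad\beta(X'')\le0,\qquad\beta(X')+\beta(X'')<0 .
\]
We use induction on the distance from $X'$ to $X''$, that is, the sum over $u$ of the distances from $X'(u)$ to $X''(u)$. The case $X'=X''$ is trivial. Suppose that some even model $Y$ with $\beta(Y)<0$ is closer to each of $X',X''$ than they are to one another. It is a quadric model, and we conclude by applying the induction hypothesis to the peaks $(f',f,f_Y)$ and $(f_Y,f,f'')$. So assume that there is no such $Y$.

If $X'$ and $X''$ differed at two points or more, exchanging their balls at one of these points would produce such a $Y$, by Lemma~\ref{l:beta}(2). So they differ at a single point $u$. By convexity, $\beta<0$ at all interior points of the geodesic from $X'(u)$ to $X''(u)$. The geodesic has even length, its levels are nonnegative, and every second model on it is even. It therefore has length $2$. Its middle model satisfies $\deg\Delta\le3$, by Lemma~\ref{l:beta}(4).

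Up to exchanging $X'$ and $X''$, five cases remain. We list them by the three levels at $u$, and normalise each with an element of $B$, using Lemma~\ref{l:quadric}(1).

\emph{Levels $2,3,2$.} Take $u=\infty$ and $X'=S$. Then $X''(\infty)=cy\,dy+\Omega_\infty(2)$ and $f''=[x-cy]$. The three vertices lie in $\Kl_1$.

\emph{Levels $2,1,0$.} Take $u=\infty$ and $X'=S$. After adding a constant to $x$, we have $X''=S_\alpha$. The three vertices lie in $\Kl_2$.

\emph{Levels $0,1,0$, with $\Delta_{X'}\ne0$.} Then $\deg u=1$. Take $u=0$ and $X'=S$. Then $X''(0)=\alpha\frac{dy}y+\Omega_0(0)$ and $f''=[x-\frac\alpha y]$. The three vertices lie in the image of $\Kl_2$ under $\tau$.

\emph{Levels $0,1,0$, with $\Delta_{X'}=0$ and $\deg u=1$.} Take $u=\infty$ and $X'=S_\alpha$. Then $X''=S_{\alpha'}$ for some $\alpha'$, and the three vertices lie in $\Kl_2$.

In these four cases the peak is homotopic to the edge from $f'$ to $f''$.

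\emph{Levels $0,1,0$, with $\Delta_{X'}=0$ and $\deg u=e\in\{2,3\}$.} Take $X'=S_\alpha$, and let $P$ be the monic polynomial of $u$. Then $X''(u)=-\frac QP\,dy+\Omega_u(0)$, with $Q\ne0$ of degree $<e$. In the coordinates $(x_1,y)$, where $x_1=x+Q/P$, the balls of $X''$ are $\Omega_{u'}(0)$ at all finite points $u'$, and $(\alpha+q_0)\frac{dy}y+\Omega_\infty(0)$ at infinity. As in Lemma~\ref{l:quadric}, this forces $\alpha_1\neq0$. So $f'=[y_{-1}]$ and $f''=[y_1]$. By Proposition~\ref{p:polygon} the triple $(P,Q,\alpha)$ is admissible, and the remaining vertices of its closed path are strictly lower than $f$.
\end{proof}

\begin{corollary}\label{c:normal}
Let $\Lambda$ be a vertex of $\Gr$. Every path starting at $\Lambda$ is homotopic to a path along which the height increases strictly. In particular, the complex $\Gr_0$ is simply connected.
\end{corollary}

\begin{proof}
Heights are nonnegative integers. Removing a peak replaces one of them by finitely many smaller ones, so after finitely many removals there is no peak left. The vertex $\Lambda$ has height $0$ and its neighbours have height $1$. In a path without peaks, a strict increase is followed by another. A closed path with this property is trivial.
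\end{proof}

\subsection{Relations in the tame group}

\begin{proof}[Proof of Theorem~\ref{t:A}(1)]
Put $\chi=(-xy^2+y,\frac1y)\in B$ and $y'=y-\frac1x$. In the coordinates $(y',y)$ of $S_1$, the polar divisor of $\omega$ is twice the diagonal, and $\sigma$ exchanges the factors. The maps $\chi$ and $(x/a,ay+c)$ act diagonally, by $y\mapsto1/y$ and $y\mapsto ay+c$. So they commute with $\sigma$, and they generate the diagonal group $\PGL_2(\kk)$. This group is the stabiliser of $[y']$ in $B$, since an element of that stabiliser is an automorphism of $S_1$ preserving both rulings and the diagonal.

In $A*_{A\cap B}B$, let $\sigma$ denote the word $\tau\circ(x-\frac1y,-y)\circ\tau$. The group $A_0\subset A\cap B$ of maps $(ax+b,cy+d)$ is normalised by $\tau$. So $A_0$, $\sigma$ and the $\zeta_\alpha$ all lie in $\tau B\tau$, on which $\Theta$ is injective. Every relation in $G$ between these elements thus holds in the amalgam. The involution $\iota=(-x,-y)\in A_0$ commutes with $\chi$ and $\sigma$, and
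\[
\rho=(\chi\iota\sigma)^2=(\chi\sigma)^2 .
\]
So $\rho\in\ker\Theta$, and $\rho$ expresses that the involutions $\chi$ and $\sigma$ commute.

Let $\widetilde T$ be the quotient of the amalgam by $\rho$ and all the $\rho(P,Q,\alpha)$. It surjects onto $T$. Let $\widetilde\Gr$ be the graph with vertices the cosets $Bg$, for $g\in\widetilde T$, and with edges $\{Bg,B\tau g\}$ and $\{Bg,B\sigma g\}$. It is connected by \eqref{eq:bruhat}, and $Bg\mapsto[y\circ g]$ maps it onto the graph $\Gr_0$.

This map is a covering. By equivariance it suffices to look at the neighbours $B\tau b$ and $B\sigma b$ of the vertex $B$, where $b\in B$. They map onto the two $B$-orbits of neighbours of $f$, which are distinct because $\deg\Delta_S\ne\deg\Delta_{S_1}$. If $b$ fixes $[x]$, then $b\in A_0$ and $B\tau b=B\tau$. If $b$ fixes $[y']$, then $b$ commutes with $\sigma$ in $\widetilde T$, by the first two paragraphs, and $B\sigma b=B\sigma$. So the map is bijective on neighbours.

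The boundary of each disc of $\Gr_0$ lifts to closed paths. Such a disc is a $T$-translate of one of the basic discs, so it is enough to find a closed lift for each of these. The cosets $Ba$ with $a\in A$ lift $\Kl_1$, and they are pairwise adjacent by \eqref{eq:bruhat}. The cosets $B\tau$ and $B\zeta_\alpha$ lift $\Kl_2$. They are pairwise adjacent because $B\tau\zeta_\alpha=B\tau$, the $\zeta_\alpha$ form a group, and $\zeta_\alpha\in A_0\sigma A_0$ for $\alpha\ne0$. The path of an admissible triple lifts to the cosets of the successive partial products of $\rho(P,Q,\alpha)$, and this lift is closed.

By Corollary~\ref{c:normal} the covering is an isomorphism. So the kernel of $\widetilde T\to T$ lies in $B$, and is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}(2)]
We first show that no $\rho(P,Q,\alpha)$ is a consequence of $\rho$. Let $B_0\subset B$ be the subgroup of maps \eqref{eq:B} for which $F$ has only rational poles. It contains $A\cap B$, the maps $\xi_{\alpha/y}$, and the two letters of $\rho$ that lie in $B$. Let $H$ be the quotient of $A*_{A\cap B}B_0$ by $\rho$. The group $B_0$ embeds in $H$ since it embeds in $G$, and the quotient of $A*_{A\cap B}B$ by $\rho$ is $H*_{B_0}B$. The letters $\zeta_{\alpha_i}$ lie in $H\smallsetminus B_0$, and the letters $\xi_{Q_i/P}$ lie in $B\smallsetminus B_0$. So $\rho(P,Q,\alpha)$ is a nontrivial reduced word in $H*_{B_0}B$.

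It remains to decide when admissible triples exist. They require an extension of degree $e\in\{2,3\}$. Conversely, let $P$ define such an extension, and suppose $|\kk|\ge3$. Take $\alpha=1$ and $q\notin\{-1,-2\}$. At least $3^{e-1}>e$ polynomials $Q$ have $q_0=q$, and \eqref{eq:adm} excludes at most $e$ of them.

Over $\mathbf F_2$, admissibility forces $\alpha_i=1$, hence $q_i=0$, for all $i$. Then $q_1=-q_0-e\alpha_1$ gives $e=2$. So $P=y^2+y+1$ and $Q_0=P'=1$, whence $Q_1=0$, a contradiction.
\end{proof}

\subsection{Maps that are not tame}

\begin{proof}[Proof of Theorem~\ref{t:A}(3)]
By Proposition~\ref{p:gen} we only need to prove the statement on $w_R$. Put $t=xy$. Then $\omega=dt\wedge dy/y$ and $w_R$ is the map $(t,y)\mapsto(t,yR(t))$, so $R\mapsto w_R$ is a morphism from $\kk(t)^*$ to $G$. Constants give affine maps. For $R=t-c$ we have $y\circ w_R=x\circ b$, where $b=(xy^2-cy,\frac1y)\in B$, so $w_R$ is tame. It thus suffices to show that $w_R$ is not tame when $R$ is nonconstant and has no zero or pole in $\kk$.

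Let $n\ge2$ be the degree of $R$, and put $\Lambda=[yR(t)]$. Then $\mu=n/2$ and $\Lambda\cdot[t]=1$. Let $X$ be the ruled model $\PP^1\times\PP^1$ with coordinates $(t,y)$. It has level $1$ at $0$ and at $\infty$, and $\beta(X)=1-n$ by \eqref{eq:beta}. The proper base points of $\Lambda$ are the poles of $R$ on the fibre $y=0$ and the zeros of $R$ on the fibre $y=\infty$. At most one of them is rational, namely one with $t=\infty$, and its multiplicity is $1$.

By Lemma~\ref{l:beta}(1), every link from $X$ raises $\beta$ by at least $n/2$, except possibly one, which raises it by $n/2-1\ge0$. By convexity, further links along geodesics do not lower $\beta$. An even model $Y$ differs from $X$ both at $0$ and at $\infty$, so
\[
\beta(Y)\ge(1-n)+\tfrac n2+\bigl(\tfrac n2-1\bigr)=0 .
\]
Hence no neighbour of $f$ is strictly lower than $f$. By Corollary~\ref{c:normal} there is no path from $\Lambda$ to $f$.
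\end{proof}

\section{The amalgamated product structure}\label{s:amalgam}

\subsection{The tree of poles}
In this subsection $\kk$ is algebraically closed. A \emph{pole} is an irreducible curve $V$ on a polar model along which $\omega$ has a pole; we identify it with its strict transforms. We write $a(V)+1$ for its order, and call $V$ \emph{multiple} if $a(V)\ge1$. Thus $a(L)=2$, and $a(E_q)=1$ for $q\in L$. The group $G$ acts on poles by taking images.

A polar model dominating $\PP^2$ is built by blowups of two kinds. A \emph{free} blowup is centred on exactly one pole $V$. It creates a pole $W$ with $a(W)=a(V)-1$ if $V$ is multiple, and no pole otherwise. A \emph{satellite} blowup is centred at the intersection of two poles $V_1,V_2$, and creates a pole $W$ with $a(W)=a(V_1)+a(V_2)$. By induction, the poles cross normally, their dual graph is a tree, and the multiple poles span a subtree.

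Give the edge between two multiple poles $V_1,V_2$ the length $1/(a(V_1)a(V_2))$. The identity
\[
\frac1{a_1(a_1+a_2)}+\frac1{(a_1+a_2)a_2}=\frac1{a_1a_2}
\]
shows that blowups do not change distances. This imitates the usual metric on dual graphs \cite{FJ}, with multiplicities replaced by the numbers $a(V)$. By Lemma~\ref{l:polar} we get a distance $d$ on the set of all multiple poles. It is $G$-invariant, as one sees by computing on a polar model that resolves a given element of $G$.

We say that $U$ is \emph{between} $V$ and $W$ if $d(V,W)=d(V,U)+d(U,W)$. Every multiple pole other than $L$ is contracted to a point of $L\subset\PP^2$, its \emph{centre}. Two of them have distinct centres if and only if $L$ is between them.

\begin{lemma}\label{l:metric}
Let $V$ be a multiple pole.
\begin{enumerate}
\item If $a(V)=1$ and $d(L,V)=\frac12$, then $V=E_q$ for some $q\in L$.
\item If $a(V)=2$ and $d(E,V)=\frac12$, then $V$ is a component of multiplicity one of a fibre of $y$.
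\end{enumerate}
\end{lemma}

\begin{proof}
Fix $O\in\{L,E\}$ and put $\delta(V)=d(O,V)-1/a(V)$. Let $W$ be a multiple pole created by blowing up a model that contains $O$. If the blowup is free, on $V$, then $d(V,W)=1/a(W)-1/a(V)$, so $\delta(W)=\delta(V)$. If it is satellite, let $V_1$ be the one of the two poles nearer to $O$ in the dual tree. Then $V_1$ is multiple, $d(O,W)>d(O,V_1)$ and $a(W)\ge a(V_1)$. So $\delta(W)>\delta(V_1)$.

(1) Take $O=L$ and start from $\PP^2$. We get $\delta\ge-\frac12$, with equality only for $L$ and for the multiple poles obtained from it by free blowups. These are the $E_q$.

(2) Take $O=E$ and start from the blowup of $p_0$. We show by induction that a multiple pole $W\neq E$ has $\delta(W)\ge0$, and that it has multiplicity one in its fibre if $\delta(W)=0$. If $W=L$, or if $W$ is created at a point of $E$, then $W$ meets the section $E$. So $\delta(W)=0$ and the multiplicity is one. Other satellite blowups give $\delta>0$. Other free blowups preserve $\delta$, and they also preserve the multiplicity. Indeed, a component $C$ of a reducible fibre satisfies $-K\cdot C=2+C^2\le1$. So if $C$ is not a pole it meets no multiple pole, and the point blown up lies on only one component of its fibre.
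\end{proof}

\begin{lemma}\label{l:pingpong}
Let $g=b_1a_1b_2\cdots a_{n-1}b_n$, where $n\ge1$, $b_i\in G_E\smallsetminus G_L$ and $a_i\in G_L\smallsetminus G_E$. Then $gL$ is a pole different from $L$, with centre $p_0$, and $b_1L$ is between $L$ and $gL$.
\end{lemma}

\begin{proof}
Let $b\in G_E\smallsetminus G_L$. The poles $b^{\pm1}L$ differ from $L$ and lie at distance $\frac12=d(E,L)$ from $E$. So $L$ is not between them and $E$, and they have centre $p_0$. Let $V$ be $L$, or a multiple pole with centre different from $p_0$. Then $L$ is between $b^{-1}L$ and $V$. So $bL$ is between $L$ and $bV$, and $bV$ has centre $p_0$.

Let $h\in G_L\smallsetminus G_E$. By Lemma~\ref{l:metric}(1), $hE=E_q$ with $q\ne p_0$. If $V$ has centre $p_0$, then $L$ is not between $V$ and $E$, so it is not between $hV$ and $E_q$. Thus $hV$ has centre $q$.

The lemma follows by applying these two facts alternately.
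\end{proof}

\subsection{Descent to the ground field}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $\overline G$, $\overline G_L$, $\overline G_E$ be the groups over an algebraic closure of $\kk$. Lemma~\ref{l:pingpong} shows that the morphism $G_L*_{G_L\cap G_E}G_E\to G$ is injective. The amalgam is nontrivial, since $\tau\notin G_E$ and $(x+y^2,y)\notin G_L$.

For $g\in G$, the valuations of $\kk(x,y)$ defined by $gL$ and $gE$ have residue field isomorphic to $\kk(t)$. So whenever such a valuation is centred at a closed point of a model, this point is rational. In particular, for $g\in G_L$ we have $gE=E_q$ with $q$ rational, which gives $G_L=A\cdot(G_L\cap G_E)$. It remains to prove that $G=T\cdot G_L$.

By Proposition~\ref{p:gen}, any $g\in G$ can be written as
\[
g=a_0b_1a_1\cdots b_na_n,
\]
with $b_i\in\overline G_E\smallsetminus\overline G_L$, $a_i\in\overline G_L$, and $a_1,\dots,a_{n-1}\notin\overline G_E$. We use induction on $n$; for $n=0$ we have $g\in G_L$. Let $n\ge1$. By the proof of Lemma~\ref{l:pingpong}, the centre of $gL$ is the point $q$ with $a_0E=E_q$. It is rational, so after composing with an element of $A$ we have $q=p_0$. Then $a_0\in\overline G_E$, and we absorb it into $b_1$. Now $b_1L$ is between $L$ and $gL$.

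Blowing up the successive centres of $gL$, which are rational, we reach a polar model on which $gL$ is a curve. Every pole between $L$ and $gL$ appears after repeatedly blowing up intersection points of consecutive curves in the chain from $L$ to $gL$. These points are rational too. So $b_1L$ is a curve on a model obtained from $\PP^2$ by blowing up rational points, the first being $p_0$.

By Lemma~\ref{l:metric}(2), $b_1L$ has multiplicity one in the fibre of $y$ over a rational point $u$. All components of this fibre are defined over $\kk$. As long as the fibre is reducible, it contains a $(-1)$-curve other than $b_1L$, because $-K\cdot f=2$. Hence $b_1L$ is the fibre over $u$ of a ruled model defined over $\kk$. It corresponds to a ball of level $3$, by \eqref{eq:div}. The group $B$ is transitive on the balls of level $3$ at rational points, and $L$ corresponds to $\Omega_\infty(3)$. So $b_1L=bL$ for some $b\in B$. Then $b^{-1}b_1a_1\in\overline G_L$, and the induction hypothesis applies to $b^{-1}g$.
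\end{proof}

\section{A presentation of the whole group}\label{s:sarkisov}

\subsection{Volume preserving links and relations}
In this subsection $\omega$ is any rational $2$-form without zeros on $\PP^2$, with polar cubic $D$, and $\Gamma=\Bir_\kk(\PP^2,D)$. We follow the polyhedral method of \cite{HM,Kal,LZ,BFSZ}. As in \cite{CK}, the point is to run it on a resolution adapted to $\omega$. We use two known results, valid over any field.
\begin{itemize}
\item On a regular projective surface, for $H$ an ample real class, only finitely many extremal rays are $(K+H)$-negative. Each $K$-negative extremal ray is contracted either by a blowdown to a regular surface, which sends ample classes to ample classes, or by a Mori fibration \cite[\S\S2--3]{BFSZ}.
\item A rational Mori fibre space of dimension $2$ is either a del Pezzo surface with $K^2\le9$, or a conic bundle over $\PP^1$ with $K^2\le8$ \cite[Theorem~C]{BFSZ}.
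\end{itemize}

A \emph{rank $r$ fibration} $X/C$ is a model $X$ with a contraction onto a point or a curve $C$, of relative Picard rank $r$, such that $-K_X$ is relatively ample. It \emph{dominates} $X'/C'$ if $X\to C$ factors as $X\to X'\to C'\to C$. Rank $1$ fibrations are the Mori fibre spaces. A rank $2$ fibration dominates exactly two of them, and the map between these is a \emph{Sarkisov link}. The links dominated by a rank $3$ fibration form a cycle, called an \emph{elementary relation}. We call the link or the relation \emph{volume preserving} if the fibration is polar.

Let $\mathcal X$ be the $2$-complex whose vertices, edges and discs are the polar fibrations of rank $1$, $2$ and $3$. The group $\Gamma$ acts on it. Theorem~\ref{t:C} is the following statement.

\begin{proposition}\label{p:sarkisov}
The complex $\mathcal X$ is connected and simply connected.
\end{proposition}

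\begin{proof}
By Lemma~\ref{l:polar}, finitely many polar models are dominated by one polar model $Z$, and every model dominated by $Z$ is polar. So it suffices to treat the subcomplex of fibrations $X/C$ with a morphism $Z\to X$.

For such a fibration, consider in $N^1(Z)_{\mathbf R}$ the class $-K_Z$, the classes of the curves contracted by $Z\to X$, and, if $C$ is a curve, the fibre class $F$. We put $F=0$ when $C$ is a point. The listed classes are linearly independent. Their combinations with positive coefficients form a relatively open cone $\Sigma(X/C)$ of codimension $r-1$. It contains ample classes, for instance $-K_X+mF-\varepsilon N_0$, where $m\gg0$, $0<\varepsilon\ll1$, and $-N_0$ is an exceptional divisor that is ample over $X$.

\emph{The cones cover the ample cone.} Let $H$ be ample, and run the minimal model program with scaling of $H$. This gives blowdowns $Z=X_0\to\dots\to X_n$ and a Mori fibration $X_n\to C_n$. The nef thresholds $s_i=\sup\{s\mid H_{X_i}+sK_{X_i}\text{ is nef}\}$ are nondecreasing, and the contraction from $X_i$ is trivial for $H_{X_i}+s_iK_{X_i}$. Put $s=s_n$, and let $X=X_j$ with $j$ minimal such that $s_j=s$. Then $H_X+sK_X$ is zero or a positive multiple of the fibre class of $X\to C_n$. Take $C$ to be a point in the first case and $C_n$ in the second. As $H_X$ is ample, $-K_X$ is ample over $C$. Since $s_i<s$ for $i<j$,
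\begin{equation}\label{eq:zar}
H+sK_Z=mF+N,
\end{equation}
where $m>0$ and $N$ is effective, with support the whole exceptional locus of $Z\to X$. So $H\in\Sigma(X/C)$.

\emph{Incidence.} An ample class $H$ in the closure of $\Sigma(X/C)$ satisfies \eqref{eq:zar} with $m\ge0$ and $N$ effective and exceptional. Put $c=F$ if $C$ is a curve, and $c=-K_X$ otherwise. This class is nef, with $c\cdot(H+sK_Z)=0$ and $c\cdot K_Z<0$. So $s$ is the largest number for which $H+sK_Z$ is pseudo-effective, and \eqref{eq:zar} is the Zariski decomposition. Thus $H$ determines $s$, $mF$ and $N$. It follows that, inside the ample cone, the cones are disjoint, and that the closure of $\Sigma(X/C)$ is the union of the cones of the fibrations that dominate $X/C$.

\emph{Local finiteness.} Each cone is a face of the cone of a Mori fibre space, so we only need to consider those. When $H$ stays in a compact set of ample classes, $s$ is bounded, and $H\cdot c=-sK_Z\cdot c\le9s$. This leaves finitely many integral nef classes $c$. If $C$ is a point, $c$ determines $X$. Otherwise it determines $Z\to C$, which has finitely many reducible fibres, so there are finitely many choices for $X$.

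We have obtained a locally finite polyhedral decomposition of a convex open set, whose dual $2$-complex is our subcomplex. A general path in this set meets only cells of codimension at most $1$, and a general disc meets only cells of codimension at most $2$. The proposition follows.
\end{proof}

Choose a subtree $\mathcal T$ of $\mathcal X$ that contains exactly one vertex of each $\Gamma$-orbit.

\begin{theorem}\label{t:pres}
The group $\Gamma$ has the following presentation. The generators are the symbols $[M,g,M']$, where $M,M'$ are vertices of $\mathcal T$ and $g\in\Gamma$ is such that $gM'$ is equal or adjacent to $M$. This symbol represents $g$. The relations are:
\begin{enumerate}
\item $[M,1,M']=1$ for every edge $MM'$ of $\mathcal T$;
\item $[M_0,g_1,M_1]\cdots[M_{n-1},g_n,M_0]=1$ whenever $g_1\cdots g_n=1$ and the vertices $M_0$, $g_1M_1$, $g_1g_2M_2,\dots$ are dominated by a single polar fibration of rank at most $3$.
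\end{enumerate}
\end{theorem}

\begin{proof}
Consider the groupoid whose objects are the vertices of $\mathcal T$, with a copy of $\Gamma$ as the set of arrows between any two. A composable word in the symbols defines a path $M_0,g_1M_1,g_1g_2M_2,\dots$ in $\mathcal X$, with pauses allowed, and every path from $M_0$ arises in this way. Since $\mathcal X$ is connected, the symbols generate the groupoid. The relations (2) of rank at most $2$ identify words that have the same product and the same path up to pauses, and they remove backtracks. Those of rank $3$ move a path across a disc. By simple connectedness, the relations (2) present the groupoid. Contracting the maximal tree by the relations (1) gives $\Gamma$.
\end{proof}

\subsection{Generators of large degree}
We return to $\omega=dx\wedge dy$, and count links as Schneider does for the Cremona group in \cite{Sch}.

\begin{corollary}\label{c:unbounded}
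Suppose that $\kk$ is neither algebraically closed nor real closed. For every $d$, the tame maps and the maps of degree at most $d$ lie together in a proper normal subgroup of $G$.
\end{corollary}

\begin{proof}
By the Artin--Schreier theorem there is an irreducible $P\in\kk[t]$ of degree $n\ge\max(8,3d)$. In a fibration over a curve, a reducible fibre has two components, and they contract to points of the same degree. Label an edge of $\mathcal X$ by $1\in\Z/2$ if it is a fibration over a curve, this degree is $n$, and the polar divisor is reduced on the generic fibre. Label all other edges by $0$.

An edge labelled $1$ has $K^2\le8-n\le0$, so it is not dominated by a del Pezzo surface. A rank $3$ fibration over a curve gives a square whose opposite sides have equal labels. By Proposition~\ref{p:sarkisov}, the sum of the labels along a path from $M$ to $gM$ defines a morphism $\nu\colon G\to\Z/2$, independent of the vertex $M$.

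The group $A$ fixes the vertex $\PP^2$. Any two polar ruled models are joined by links through polar ruled models, whose horizontal polar divisor is $2E$. So $\nu$ vanishes on $A$ and $B$. A map of degree at most $d$ has a minimal resolution $Z$ with $K_Z^2\ge9-(3d-3)>8-n$, by Noether's equations. It factors into links dominated by $Z$, so it lies in $\ker\nu$.

Finally, $w_P$ preserves the fibration $t=xy$, whose horizontal poles are the two simple poles $y=0$ and $y=\infty$. It is the product of one link centred at a point of degree $n$ and of $n$ links centred at rational points, all on these two poles. So $\nu(w_P)=1$.
\end{proof}

\end{document}
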